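# A short proof of the Cha–Orr theorem on transfinite Milnor invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cha and Orr defined Milnor invariants of closed 3-manifolds for every ordinal length. They proved that these classify the next lower central quotient of the localized fundamental group, determined which values occur, and showed that the invariant of length ω is nontrivial. We give short proofs of all three results at full strength. The new ingredient is a description of the next quotient as the universal central extension whose class has zero cap product with the fundamental class.

## 1. Introduction

### The invariants

Three-manifolds are closed, connected and oriented unless stated otherwise. Coefficients are untwisted, and integral when omitted. The prefix $t$ denotes the torsion subgroup. The lower central series is given by $\gamma_1G=G$ and $\gamma_{\lambda+1}G=[G,\gamma_\lambda G]$, with intersections at limit ordinals. For $\pi=\pi_1M$, let $\widehat\pi$ be the Vogel–Levine homology localization (see §2), and put
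$$L_\kappa M=\widehat\pi/\gamma_\kappa\widehat\pi .$$

The following definitions are from [CO]. Fix a 3-manifold $Y$ and an ordinal $\kappa\ge2$, and let $Q=L_\kappa Y$. (For $\kappa=1$ the invariants carry no information, and [CO, Theorem 5.2] also assumes $\kappa\geq2$.)

A *marking* of $M$ is an isomorphism $f\colon L_\kappa M\to Q$. It gives a map $M\to BQ$, and $\theta(M,f)\in H_3Q$ is the image of $[M]$. Let $\mathcal R_\kappa(Y)\subset H_3Q$ be the set of all such classes. Let $I(M,f)$ be the image of
$$\mathcal R_{\kappa+1}(M)\longrightarrow\mathcal R_\kappa(M)\xrightarrow{\ f_*\ }\mathcal R_\kappa(Y).$$

Write $\theta(M,f)\sim\theta'$ if $\theta'\in I(M,f)$. Write $\theta\approx\theta'$ if $\theta\sim\alpha_*\theta'$ for some $\alpha\in\operatorname{Aut}Q$. The *Milnor invariant* $\bar\mu_\kappa(M)$ is the $\approx$-class of $\theta(M,f)$. It is defined when $M$ has a marking, and it *vanishes* if it equals $\bar\mu_\kappa(Y)$.

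### The main results of Cha and Orr

Cha and Orr's solution of Milnor's problem for 3-manifolds has three parts.

**Theorem 1 (classification; [CO, A–E]).** *The relations $\sim$ and $\approx$ are well-defined equivalence relations. For marked manifolds $(M,f)$ and $(N,g)$ the following hold.*

*(a) The map $g^{-1}f$ lifts to an isomorphism $L_{\kappa+1}M\to L_{\kappa+1}N$ if and only if $\theta(M,f)\sim\theta(N,g)$. In particular, $f$ lifts to an isomorphism $L_{\kappa+1}M\to L_{\kappa+1}Y$ if and only if $\theta(M,f)$ lies in the image of $\mathcal R_{\kappa+1}(Y)$.*

*(b) $L_{\kappa+1}M\cong L_{\kappa+1}N$ if and only if $\bar\mu_\kappa(M)=\bar\mu_\kappa(N)$. In particular, $\bar\mu_\kappa(M)$ vanishes if and only if $\bar\mu_{\kappa+1}(M)$ is defined.*

*(c) A homology cobordism induces a bijection between the markings of its two ends, preserving $\theta$. Thus $\bar\mu_\kappa$ is a homology cobordism invariant.*

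The set $\mathcal R_\kappa\subset H_3Q$ makes sense for $Q=\widehat\Gamma/\gamma_\kappa\widehat\Gamma$ with $\Gamma$ any finitely presented group. The next theorem holds in that generality.

**Theorem 2 (realization; [CO, G]).** *A class $\theta\in H_3Q$ lies in $\mathcal R_\kappa$ if and only if*

*(i) $\cap\,\theta\colon tH^2Q\to tH_1Q$ is an isomorphism, and*

*(ii) for each $\lambda<\kappa$, the groups $H^1Q\cap\theta$ and $H_2Q$ have the same image in $H_2(Q/\gamma_\lambda Q)$.*

Let $M_r$ be the torus bundle with monodromy $h_r=\begin{pmatrix}-1&r\\0&-1\end{pmatrix}$. Let $\mathbb Z_{(2)}$ be the ring of fractions with odd denominator, and let $U$ be its group of units.

**Theorem 3 (nontriviality; [CO, L and I]).**

*(a) Let $Y=M_d$ with $d$ odd. For every odd $r$, all the finite length invariants $\bar\mu_k(M_r)$ vanish, and $\bar\mu_\omega(M_r)$ is defined. Moreover*
$$\mathcal R_\omega(Y)/{\approx}\;=\;U/\{\pm u^2: u\in U\},\qquad \bar\mu_\omega(M_r)=r/d .$$
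*So $\bar\mu_\omega$ takes infinitely many values, and for odd $r,s$ we have $\bar\mu_\omega(M_r)=\bar\mu_\omega(M_s)$ exactly when $|r/s|$ is a rational square.*

*(b) For $Y=M_0$, the set $\mathcal R_\omega(Y)/{\sim}=U/\{\pm1\}$ is infinite, while $\mathcal R_\omega(Y)/{\approx}$ is a point.*

### Earlier work

To my knowledge, the only previous proofs of these theorems are those in [CO]. For finite $\kappa$, the class $\theta$ is Turaev's nilpotent homotopy type, and Theorem 2 is due to him [Tu]. Stees [Ste] extended the finite length theory to links in 3-manifolds. The examples $M_r$ come from Ivanov and Mikhailov [IM].

Duality has been applied to quotients of 3-manifold groups before. The subgroup $H^1Q\cap\theta$ appears in [Tu] and [Te]. The fact that duality detects $H^2$ of a 3-manifold group is used in [SW, Theorem 1.1(2)].

### What is new

For $\theta\in H_3Q$ and an abelian group $B$, define the *annihilator*
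$$\operatorname{Ann}_\theta(B)=\ker\bigl(\cap\,\theta\colon H^2(Q;B)\to H_1(Q;B)\bigr).$$
We show that $L_{\kappa+1}M$ is universal among central extensions of $Q$ whose class lies in the annihilator of $\theta(M,f)$. Consequently
$$\theta\sim\theta'\iff \operatorname{Ann}_\theta(B)=\operatorname{Ann}_{\theta'}(B)\ \text{ for all }B. \tag{1}$$
The right side involves neither manifolds nor the level $\kappa+1$. The proofs then compare as follows.

* **Theorem 1.** The proof in [CO, §5] constructs a 4-dimensional bordism, proves a duality lemma for it, and applies obstruction theory. It also needs the locality of $L_{\kappa+1}M$, proved by transfinite induction on systems of equations. Our proof uses none of these. For (a) and (b), the only property of $\widehat\pi$ we need is that $\pi\to\widehat\pi$ is 2-connected.
* **Theorem 3.** The proof in [CO, §§11, 13] determines $L_{\omega+1}M_r$, computes its third homology by spectral sequences, and applies the realization theorem at levels $\omega$ and $\omega+1$. We compute nothing at level $\omega+1$, and we use only the easy necessity of condition (i).
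* **Theorem 2.** Here we keep the strategy of [Tu] and [CO] and condense the argument. We also prove the surgery lemma of Turaev that [CO] quotes.

We do not revisit the link and grope interpretations in [CO], the finite length count (Theorem K), or the separate universal invariant (Theorems H and J), apart from a correction to Theorem J in the appendix.

## 2. Background

**Localization.** A homomorphism is *2-connected* if it is bijective on $H_1$ and onto on $H_2$. A system of equations
$$x_i=w_i(x_1,\dots,x_n),\qquad 1\le i\le n,$$
with coefficients in a group is *acyclic* if each $x_j$ has exponent sum zero in each $w_i$. A group is *closed* if every acyclic system over it has a unique solution in it.

We use the following basic properties of the localization of a finitely presented group $\pi$. They are proved in [Ch, §§5–6], following [Le], and are also the starting point of [CO].

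* **(L1)** The map $\pi\to\widehat\pi$ is the colimit of a sequence $\pi=P_1\to P_2\to\cdots$ of 2-connected maps of finitely presented groups. In particular it is 2-connected.
* **(L2)** A 2-connected map of finitely presented groups induces an isomorphism of localizations.
* **(L3)** The group $\widehat\pi$ is closed, and each map from $\pi$ to a closed group extends uniquely to $\widehat\pi$.

**Lower central series.** A 2-connected map induces isomorphisms modulo $\gamma_k$ for finite $k$ [Sta]. If $K\subset\gamma_\lambda G$ is normal in $G$, then $\gamma_\mu(G/K)=\gamma_\mu G/K$ for $\mu\le\lambda$, by induction on $\mu$. We use this last fact without comment.

**The five-term sequences.** Let $K\subset[G,G]$ be normal in $G$. Put $Q=G/K$ and $A=K/[G,K]$. Let $e\in H^2(Q;A)$ be the class of the central extension
$$0\to A\to G/[G,K]\to Q\to1 .$$
Since $H_1G=H_1Q$, the five-term sequences [HS, VI.8] reduce to the natural exact sequences
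$$0\to\operatorname{Hom}(A,B)\xrightarrow{\ \varphi\mapsto\varphi_*e\ }H^2(Q;B)\to H^2(G;B), \tag{2}$$
$$H_2G\to H_2Q\xrightarrow{\ \langle e,\,\cdot\,\rangle\ }A\to0 . \tag{3}$$

Sequence (2) can also be seen directly. A central extension of $Q$ by $B$ splits over $G$ exactly when $G\to Q$ lifts to it. Such a lift kills $[G,K]$, so one exists exactly when the class of the extension has the form $\varphi_*e$. If $\varphi_*e=0$, then $\varphi$ extends to a homomorphism $G/[G,K]\to B$, so $\varphi=0$ because $K\subset[G,G]$.

## 3. Classification

If $p\colon M\to BQ$ sends $[M]$ to $\theta$, then naturality of the cap product gives
$$x\cap\theta=p_*(p^*x\cap[M]). \tag{4}$$

**Proposition 4.** *Let $M$ be a 3-manifold and $\pi_1M\to G$ a 2-connected homomorphism. Let $K,Q,A,e$ be as in §2, and let $\theta\in H_3Q$ be the image of $[M]$. For every abelian group $B$, the map $\varphi\mapsto\varphi_*e$ is a bijection*
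$$\operatorname{Hom}(A,B)\longrightarrow\operatorname{Ann}_\theta(B).$$

*Proof.* By (4), cap product with $\theta$ is the composite
$$H^2(Q;B)\to H^2(G;B)\to H^2(M;B)\xrightarrow{\cap[M]}H_1(M;B)\to H_1(Q;B).$$
The second arrow is injective by universal coefficients, since $M\to BG$ is bijective on $H_1$ and onto on $H_2$. The third is bijective by Poincaré duality. The fourth is bijective because $H_1M=H_1Q$. So $\operatorname{Ann}_\theta(B)$ is the kernel of the first arrow, and (2) finishes the proof. ∎

**Proof of Theorem 1.** Write $E(M,f)$ for $L_{\kappa+1}M$, regarded through $f$ as a central extension of $Q$. Let $A$ be its kernel and $e$ its class, and put $\theta=\theta(M,f)$. Proposition 4 applies, with $G=\widehat\pi$ and $K=\gamma_\kappa\widehat\pi$. Define $A',e',\theta'$ similarly for $(N,g)$. We claim that
$$E(M,f)\cong E(N,g)\text{ over }Q\iff\operatorname{Ann}_\theta=\operatorname{Ann}_{\theta'} . \tag{5}$$

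The left side says that $e'=\varphi_*e$ for some isomorphism $\varphi\colon A\to A'$. By Proposition 4 this implies the right side. Conversely, if the annihilators agree, Proposition 4 gives homomorphisms $\varphi,\psi$ with $e'=\varphi_*e$ and $e=\psi_*e'$. Its injectivity statement then gives $\psi\varphi=1$ and $\varphi\psi=1$. This proves (5).

By definition, $I(M,f)$ consists of the classes $\theta(N,g)$ for which $E(N,g)\cong E(M,f)$ over $Q$. So (5) proves (1). Hence $\sim$ is a well-defined equivalence relation. It is preserved by $\operatorname{Aut}Q$, so $\approx$ is an equivalence relation too. Two markings of $M$ differ by an automorphism of $Q$, so $\bar\mu_\kappa(M)$ is well defined.

Part (a) now restates (5). Part (b) follows from (a), because any isomorphism $L_{\kappa+1}M\to L_{\kappa+1}N$ preserves $\gamma_\kappa$, and so lifts $(\alpha g)^{-1}f$ for some $\alpha\in\operatorname{Aut}Q$. The particular cases come from taking $(N,g)=(Y,\mathrm{id})$.

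For (c), let $W$ be a homology cobordism from $M$ to $N$. By (L2) the inclusions induce isomorphisms $L_\kappa M\cong L_\kappa W\cong L_\kappa N$, and $[M]=[N]$ in $H_3W$. ∎

We record two consequences of (4) for later use. Put $D_\theta=H^1Q\cap\theta\subset H_2Q$.

**Lemma 5.** *(a) If $p\colon M\to BQ$ is bijective on $H_1$ and $p_*[M]=\theta$, then $\theta$ satisfies condition (i) of Theorem 2, and $p_*H_2M=D_\theta$.*

*(b) If $\theta\sim\theta'$ in $\mathcal R_\kappa(Y)$, then $D_\theta=D_{\theta'}$.*

*Proof.* The map $p^*$ is bijective on $H^1=\operatorname{Hom}(H_1,\mathbb Z)$ and on $tH^2=\operatorname{Ext}(H_1,\mathbb Z)$. So (a) follows from (4) and duality.

For a marked manifold, $H_2M\to H_2\widehat\pi$ is onto. So (a) and (3) give $D_\theta=\ker\langle e,\cdot\rangle$. This kernel depends only on the isomorphism class of $E(M,f)$ over $Q$, which proves (b). ∎

## 4. Realization

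Call a group $Q$ *good* if it is closed and is a directed union of finitely generated subgroups $S$ for which $H_1S\to H_1Q$ is bijective. The next lemma condenses arguments of Levine and of [CO, §§3, 7].

**Lemma 6.** *Let $\Gamma$ and $\pi$ be finitely presented.*

*(a) The group $Q=\widehat\Gamma/\gamma_\kappa\widehat\Gamma$ is good.*

*(b) If $Q$ is any good group and $\phi\colon\pi\to Q$ is bijective on $H_1$, then its extension $\widehat\pi\to Q$ is onto.*

*Proof.* (a) To solve an acyclic system over $Q$, lift it to $\widehat\Gamma$. Multiplying the variables by central elements does not change the values of the words $w_i$. Hence two solutions that agree modulo $\gamma_\lambda Q$ agree modulo $\gamma_{\lambda+1}Q$. By transfinite induction they agree modulo $\gamma_\kappa Q=1$. So $Q$ is closed.

For the subgroups $S$, take the images of the groups $P_i$ in (L1). The composite $H_1P_i\twoheadrightarrow H_1S\to H_1Q$ is bijective, so the second map is too.

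(b) Take one of the subgroups $S$ containing $\phi(\pi)$, with generators $s_1,\dots,s_n$. Since $H_1\pi\to H_1S$ is onto, we can write $s_i=\phi(b_i)\,u_i(s_1,\dots,s_n)$, where $b_i\in\pi$ and $u_i$ is a product of commutators. The acyclic system $x_i=b_iu_i(x_1,\dots,x_n)$ has a solution in $\widehat\pi$. By uniqueness in $Q$, it maps to $(s_i)$. So the image of $\widehat\pi$ contains every such $S$. ∎

**Lemma 7** (Turaev [Tu, Lemma 2.2]). *If $Q$ is good and $\theta\in H_3Q$ satisfies (i), then $\theta=p_*[M]$ for some 3-manifold $M$ and some map $p\colon M\to BQ$ that is bijective on $H_1$.*

*Proof.* Every 3-dimensional homology class is represented by a manifold, so choose $p\colon N\to BQ$ representing $\theta$. After connected sums with copies of $S^1\times S^2$, we may assume that $\pi_1N$ maps onto one of the subgroups $S$. Then $H_1N\to H_1Q$ is onto, and its kernel is generated by finitely many loops that are null-homotopic in $BQ$.

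Thicken an embedded wedge of these loops to a handlebody $Z$, and homotope $p$ to be constant on $Z$. Let $X=N\smallsetminus\operatorname{int}Z$ and $\Sigma=\partial X$. Then $p$ induces an isomorphism $H_1(X,\Sigma)=H_1(N,Z)\cong H_1Q$. By Lefschetz duality, the map in (i) factors as
$$tH^2Q\cong tH^2(X,\Sigma)\cong tH_1X\longrightarrow H_1(X,\Sigma)\cong H_1Q .$$
It is injective, so the kernel of $H_1X\to H_1(X,\Sigma)$ is torsion-free. This kernel is the image of $H_1\Sigma$. Hence $\Lambda=\ker(H_1\Sigma\to H_1X)$ is a direct summand of $H_1\Sigma$.

By "half lives, half dies", $\Lambda$ is isotropic of half rank. So $H_1\Sigma$ has a symplectic basis $a_i,b_i$ in which the $a_i$ span $\Lambda$. The mapping class group of $\Sigma$ maps onto the integral symplectic group, so we can glue a handlebody to $X$ with meridians representing the $b_i$.

Call the result $M$, and extend $p$ by the constant map. Then $p_*[M]=p_*[X,\Sigma]=\theta$, and
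$$H_1M=H_1X/\langle b_i\rangle=H_1X/\operatorname{im}H_1\Sigma=H_1(X,\Sigma)\cong H_1Q .\qquad∎$$

**Proof of Theorem 2.** By Lemmas 5(a), 6(a) and 7, condition (i) holds exactly when $\theta$ is represented by a map $M\to BQ$ that is bijective on $H_1$. Take any such map, and put $G=\widehat{\pi_1M}$. Lemma 6 gives a surjection $G\to Q$. Its kernel $K$ satisfies $\gamma_\kappa G\subset K\subset\gamma_2G$. It suffices to prove that $K\subset\gamma_\kappa G$ if and only if (ii) holds. We use the argument of Stallings [Sta] and Dwyer [Dw].

Suppose that $K\subset\gamma_\lambda G$, where $2\le\lambda<\kappa$. Put $\bar Q=G/\gamma_\lambda G=Q/\gamma_\lambda Q$. The surjection
$$\gamma_\lambda G/\gamma_{\lambda+1}G\longrightarrow\gamma_\lambda Q/\gamma_{\lambda+1}Q$$
has kernel $K\gamma_{\lambda+1}G/\gamma_{\lambda+1}G$. By (L1) and Lemma 5(a), the image of $H_2G$ in $H_2Q$ is $D_\theta$. So (3), applied to $G\to\bar Q$ and $Q\to\bar Q$, identifies this surjection with
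$$H_2\bar Q/\operatorname{im}D_\theta\longrightarrow H_2\bar Q/\operatorname{im}H_2Q .$$
Thus $K\subset\gamma_{\lambda+1}G$ if and only if (ii) holds for $\lambda$.

Condition (ii) is vacuous for $\lambda=1$, and the inclusions $K\subset\gamma_\lambda G$ pass to limit ordinals. Transfinite induction completes the proof. ∎

## 5. Nontriviality

We now prove Theorem 3. Put $V=\mathbb Z_{(2)}^2$ and $J=\begin{pmatrix}0&1\\0&0\end{pmatrix}$. For any integer $r$, write
$$h=h_r=-1+rJ,\qquad \pi=\pi_1M_r=\mathbb Z^2\rtimes_h\mathbb Z\ \subset\ Q_r=V\rtimes_h\mathbb Z .$$

### Step 1. The group $L_\omega M_r$ is $Q_r$

For $k\geq1$ we have $\gamma_{k+1}\pi=(h-1)^k\mathbb Z^2$ and $\gamma_{k+1}Q_r=(h-1)^kV$. Since $(h-1)^2=4(1-rJ)$, this gives
$$\gamma_{2k+1}\pi=4^k\mathbb Z^2,\qquad\gamma_{2k+1}Q_r=4^kV .$$
So $\gamma_\omega Q_r=1$. Also $\pi/\gamma_k\pi\to Q_r/\gamma_kQ_r$ is an isomorphism for odd $k$, and hence for all finite $k$.

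Next we check that $Q_r$ is good. It is the directed union of the subgroups $S_n=\frac1n\mathbb Z^2\rtimes\mathbb Z$ with $n$ odd. Scaling $V$ by $1/n$ is an automorphism of $Q_r$ carrying $\pi$ to $S_n$, so $H_1S_n\to H_1Q_r$ is bijective.

Given an acyclic system over $Q_r$, its image in the abelian quotient $\mathbb Z$ has a unique solution. This fixes the $\mathbb Z$-coordinates of the unknowns. The equations for their $V$-coordinates then read
$$v_i=c_i+\sum_jp_{ij}(h)\,v_j .$$
Here $p_{ij}$ is an integral Laurent polynomial, and $p_{ij}(1)$ is the exponent sum of $x_j$ in $w_i$, which is zero. So each $p_{ij}(h)$ is a multiple of $h-1$, and the integer block matrix $F=(p_{ij}(h))$ satisfies $F^2\equiv0\pmod4$. Hence $1-F$ has odd determinant and is invertible over $\mathbb Z_{(2)}$. So $Q_r$ is closed.

By Lemma 6(b), $\widehat\pi\to Q_r$ is onto. It is an isomorphism modulo each finite $\gamma_k$, because $\pi\to\widehat\pi$ and $\pi\to Q_r$ are. Since $\gamma_\omega Q_r=1$, its kernel is $\gamma_\omega\widehat\pi$.

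### Step 2. Homology

We have $H_1Q_r=H_1M_r=\mathbb Z\oplus\operatorname{coker}(h-1)$, and the second summand has order 4. The projection $\tau$ to $\mathbb Z$ generates $H^1$. Orient $M_r$ so that $\tau\cap[M_r]$ is the fibre class $[T^2]$. By duality, this class generates $H_2M_r$.

The manifold $M_r$ is aspherical, and each $S_n$ is a copy of $\pi$. The inclusion $S_n\subset S_{nm}$ is induced by a self-covering of $M_r$ of degree $m^2$, which also has degree $m^2$ on the fibre. Passing to the union gives
$$H_3Q_r=\mathbb Z_{(2)}[M_r],\qquad H_2Q_r=H_2V=\mathbb Z_{(2)}[T^2].$$
In these coordinates, capping with $\tau$ is the identity of $\mathbb Z_{(2)}$. In particular $D_\theta=\mathbb Z\theta$.

### Step 3. Markings

This calculation follows [CO, §13]. An isomorphism $f\colon Q_r\to Q_d$ preserves $V$, which is the kernel of the map to $H_1/tH_1$. So it induces a matrix $P\in GL_2(\mathbb Z_{(2)})$ on $V$ and a sign $\epsilon$ on $\mathbb Z$, with $Ph_r=h_d^{\epsilon}P$. Conversely, every such pair $(P,\epsilon)$ comes from an isomorphism.

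The map $f$ acts by $\det P$ on $H_2$ and by $\epsilon$ on $H^1$. By Step 2 and naturality of the cap product,
$$\theta(M_r,f)=\epsilon\det P .$$
Since $h_d^\epsilon=-1+\epsilon dJ$, the condition on $P$ is $rPJ=\epsilon dJP$.

* For odd $r$ and $d$, it says that $P=\begin{pmatrix}u&b\\0&\epsilon ur/d\end{pmatrix}$ with $u\in U$ and $b\in\mathbb Z_{(2)}$. So markings exist, and the values of $\theta(M_r,f)$ are exactly the numbers $u^2r/d$. Taking $r=d$, we see that $\operatorname{Aut}Q_d$ acts on $H_3$ through the group of all squares of units.
* For $r=d=0$, every $P$ is allowed. So $\operatorname{Aut}Q_0$ acts on $H_3$ through all of $U$.

### Step 4. Conclusion

Let $Y=M_d$, with $d$ odd or zero. By Step 3, every element of $U$ is realized. (For odd $d$, to realize $m/n$ with $m,n$ odd, take $r=mnd$ and $u=1/n$.) A nonunit is divisible by 2, so capping with it cannot map onto the group $tH_1Q_d$ of order 4. By Lemma 5(a) it is not realized. Hence $\mathcal R_\omega(Y)=U$.

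The classes $\theta$ and $-\theta$ have the same annihilator, so $\theta\sim-\theta$ by (1). Conversely, if $\theta\sim\theta'$, then $\mathbb Z\theta=\mathbb Z\theta'$ by Lemma 5(b), so $\theta'=\pm\theta$. Therefore
$$\mathcal R_\omega(Y)/{\sim}=U/\{\pm1\}.$$
Step 3 now gives the stated sets $\mathcal R_\omega(Y)/{\approx}$ and the value $\bar\mu_\omega(M_r)=r/d$.

Finally, for odd $r$ and $d$, the isomorphism $L_\omega M_r\cong L_\omega M_d$ induces $L_{k+1}M_r\cong L_{k+1}M_d$ for every finite $k$. So $\bar\mu_k(M_r)$ vanishes by Theorem 1(b). This proves Theorem 3. ∎

## Appendix. A correction concerning the universal invariant

Nothing above depends on this appendix. Let $\Gamma=\pi_1M_0$. Theorem J of [CO] asserts that the classes in $H_3\widehat\Gamma$ realized by 3-manifolds with localized group $\widehat\Gamma$ form infinitely many orbits under $\operatorname{Aut}\widehat\Gamma$. We show that they form a single orbit.

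We take the following computations from [CO, §§11–13].

* $\widehat\Gamma=\mathcal A\rtimes\mathbb Z$, where $\mathcal A$ is the Heisenberg group over $\mathbb Z_{(2)}$ modulo the subgroup $\mathbb Z$ of its centre. The subgroup $C=\mathbb Z_{(2)}/\mathbb Z$ is central in $\widehat\Gamma$.
* $H_3\widehat\Gamma=H_3\mathcal A\oplus\mathbb Z[M_0]$, and $H_3\mathcal A\cong C$.
* The realized classes are $a\pm[M_0]$ with $a\in H_3\mathcal A$.

Using the subgroup $\mathbb Z^2\times C\subset\mathcal A$, define a homomorphism $\sigma\colon C\to H_3\mathcal A$ by $\sigma(z)=[T^2]\times z$. For $z\in C$, the map $g\mapsto gz^{\tau(g)}$ is an automorphism of $\widehat\Gamma$. On $\Gamma$ it factors through $(\mathrm{id},\tau)\colon\Gamma\to\Gamma\times\mathbb Z$, so it sends $[M_0]$ to $[M_0]\pm\sigma(z)$. Also, $M_0$ has an orientation-reversing diffeomorphism. It therefore suffices to prove that $\sigma$ is onto.

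Let $c\in H^2\mathcal A$ be the class of the Heisenberg group as an extension of $\mathcal A$ by $\mathbb Z$. On $\mathbb Z^2\times C$ it restricts to $\eta+\beta\chi$. Here $\eta$ generates $H^2(\mathbb Z^2)$, the character $\chi\colon C\to\mathbb Q/\mathbb Z$ is the inclusion up to sign, and $\beta$ is the Bockstein.

Neither $\mathcal A$ nor $\mathbb Z^2\times C$ has rational cohomology above degree 2. So for both groups, $\beta\colon H^3(-;\mathbb Q/\mathbb Z)\to H^4(-)$ is bijective. Thus $\beta^{-1}(c^2)$ restricts to $2\eta\chi+\chi\,\beta\chi$, and its value on $\sigma(z)$ is $\pm2z$. As $C$ has no 2-torsion, $\sigma$ is injective. It is then onto, because $H_3\mathcal A\cong C$ has finitely many elements of each order. ∎

The discrepancy arises in [CO, Lemma 12.5]. There a class of the form $\sigma(z)$ is shown to vanish in the term $E^2_{2,1}$ of a spectral sequence. This places the class in lower filtration, but does not make it zero.
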